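\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gc}{\hat{\mathfrak{g}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\cent}{\mathfrak{c}}
\newcommand{\Sc}{S_{\mathfrak{c}}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\bda}{\mathbf{a}}
\newcommand{\bdc}{\mathbf{c}}
\newcommand{\bdt}{\mathbf{t}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
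\newcommand{\wt}{\widetilde}

\begin{document}

\begin{center}
{\Large \bf Integrability and Irreducible Modules of Simple Toroidal Vertex Algebras: A Short Proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Kong, Li, Tan and Wang that decides when the simple toroidal vertex algebra $L(\psi,0)$ attached to $\gc\otimes L_r$ is integrable, and describes its modules and irreducible modules in that case. Here $L_r=\C[t_1^{\pm1},\dots,t_r^{\pm1}]$. The integrability condition is obtained by computing the Cartan action on a lowest weight space in two ways and applying the Nullstellensatz. The rest follows from one extension of scalars, which turns $L(\psi,0)$ into a tensor product of $L_r$ and simple affine vertex algebras. No classification result for multi-loop or toroidal Lie algebras is used.
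\end{abstract}

\section{Introduction}

Let $\gc=\g\otimes\C[t_0^{\pm1}]\oplus\C\cent$ be the affinization of a finite-dimensional complex simple Lie algebra $\g$. The simple affine vertex algebra $L_{\gc}(\ell,0)$ is integrable precisely for $\ell=0,1,2,\dots$, and its modules are then the restricted integrable $\gc$-modules of level $\ell$ (see \cite{K}, \cite{FZ}, \cite{Li1}, \cite{DLM1}).

Using the toroidal vertex algebras of \cite{LTW}, Kong, Li, Tan and Wang \cite{KLTW} extended this theory to the Lie algebra
\[
\tau=\gc\otimes L_r,\qquad L_r=\C[t_1^{\pm1},\dots,t_r^{\pm1}].
\]
The level is replaced by a $\Z^r$-graded algebra homomorphism $\psi$ from the symmetric algebra $\Sc=S(\cent\otimes L_r)$ to $L_r$ with graded simple image. To $\psi$ is attached a simple toroidal vertex algebra $L(\psi,0)$. Their main theorem has three parts. First, $L(\psi,0)$ is an integrable $\tau$-module exactly when
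\begin{equation}\label{eq:psi}
\psi(\cent\otimes\bdt^\m)=\Big(\sum_{i=1}^s\ell_i\bda_i^\m\Big)\bdt^\m\qquad(\m\in\Z^r)
\end{equation}
with $s\ge0$, positive integers $\ell_i$ and distinct points $\bda_i\in(\C^\times)^r$. Second, for such $\psi$ the $L(\psi,0)$-modules are the restricted integrable $\tau$-modules that are killed by $\ker\psi$ and satisfy certain explicit polynomial relations. Third, the irreducible ones are tensor products of integrable highest weight $\gc$-modules of levels $\ell_1,\dots,\ell_s$, evaluated at a common translate of the points $\bda_i$. These statements are Theorems 5.4, 6.10, 6.13 and Corollary 6.14 of \cite{KLTW}. In this paper we prove all of them (Theorems \ref{thm:int}, \ref{thm:mod} and \ref{thm:irr}) by means of two short arguments.

The first argument gives the necessity of (\ref{eq:psi}). As in \cite{KLTW}, this reduces to finding the highest weights of integrable $\sltwo\otimes L_r$-modules. The proof there establishes finite dimensionality, using prime ideals, a transcendental element and an induction on leading terms, and then appeals to Rao's classification \cite{R}. We look instead at the lowest weight space. It is a quotient of $L_r^{\otimes\ell}$, where $\ell$ is the highest $\sltwo$-weight, and the Weyl reflection tells us how $h\otimes L_r$ acts on it. Comparing the two descriptions yields a proper ideal of $L_r^{\otimes\ell}$, and any zero of this ideal gives (\ref{eq:psi}).

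The second argument shows that, for $\psi$ as in (\ref{eq:psi}) and $R=\operatorname{Im}\psi$,
\begin{equation}\label{eq:base}
L_r\otimes_RL(\psi,0)\cong L_{\gc}(\ell_1,0)\otimes\cdots\otimes L_{\gc}(\ell_s,0)\otimes L_r.
\end{equation}
In \cite{KLTW} the results on modules rest on a presentation of $L(\psi,0)$ by generators and relations and on a lifting theorem for modules. With (\ref{eq:base}) neither is needed, and both come out as consequences.

Several ingredients come from earlier work. The statement about $\sltwo\otimes L_r$ (Proposition \ref{prop:sl2}) is known. Feigin and Loktev \cite[Section 2.1]{FL}, extending work of Chari and Pressley \cite{CP}, deduce it from their description of the global Weyl module as a symmetric power, which they prove by leading term arguments with PBW monomials. See also \cite{CFK} and \cite{RB}. The role of $L_r^{\otimes\ell}$ goes back to \cite{CP} and \cite{FL}. What we add is the lowest weight proof, which we have not seen elsewhere; it needs no straightening, no Garland identity and no finite dimensionality theorem. The embedding of $L(\psi,0)$ into the right side of (\ref{eq:base}) is due to \cite{KLTW}. So are two devices used in Section 4: passing to a finite direct sum of copies of $\gc$ (after \cite{R}), and extending a character of $R$ to $L_r$. Untwisting by extension of scalars is a familiar method for multi-loop algebras (see \cite{LP}). In the language of Mader, Gannon and Pianzola \cite{MGP}, (\ref{eq:base}) exhibits $L(\psi,0)$ as a twisted form.

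The plan of the paper is the following. Section 2 contains the definitions and the classical facts that we quote. Section 3 proves (\ref{eq:base}) and the integrability criterion. Section 4 determines the modules and the irreducible modules.

\section{The toroidal vertex algebras $V(\psi,0)$ and $L(\psi,0)$}

In this section we recall some classical facts and define $L(\psi,0)$. Modules for vertex algebras are not assumed to be graded. We use the elementary theory freely (see \cite{LL}). In particular, a module for a tensor product of vertex algebras is a space with commuting module structures for the factors.

Fix a Cartan subalgebra $\h$ of $\g$, with root system $\Delta$ and highest root $\theta$. Normalize the invariant form by $\langle\theta,\theta\rangle=2$, and choose $e_\theta\in\g_\theta$, $f_\theta\in\g_{-\theta}$ with $\langle e_\theta,f_\theta\rangle=1$. For $a\in\g$ write
\[
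a(k,\m)=a\otimes t_0^k\bdt^\m,\qquad a(x_0,\x)=\sum_{k\in\Z,\ \m\in\Z^r}a(k,\m)x_0^{-k-1}\x^{-\m}.
\]

\begin{de}
A $\tau$-module $W$ is \emph{integrable} if every element of $\g_\alpha\otimes t_0^kL_r$ acts locally nilpotently, for all $\alpha\in\Delta$ and $k\in\Z$. It is \emph{weakly restricted} if for each $w\in W$ and $\m\in\Z^r$ there is an $N$ such that $a(k,\m)w=0$ for all $a\in\g$, $k\ge N$. It is \emph{restricted} if $N$ can be chosen independently of $\m$. Taking $r=0$ gives the corresponding notions for $\gc$.
\end{de}

\begin{rem}\label{rem:nil}
We use three standard facts (see \cite[Chapter 3]{K}). A finite sum of commuting locally nilpotent operators is locally nilpotent. An ad-nilpotent element of a Lie algebra that is nilpotent on a generator of a module is locally nilpotent on that module. For such an element $x$ we have $\exp(x)\,y\exp(-x)=\exp(\ad x)y$ on the module. Hence, if $e,f,h$ is the usual basis of $\sltwo$ and $e,f$ are locally nilpotent on an $\sltwo\otimes L_r$-module, then $\sigma=\exp(e)\exp(-f)\exp(e)$ satisfies
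\begin{equation}\label{eq:sigma}
\sigma(h\otimes b)\sigma^{-1}=-h\otimes b,\qquad \sigma(e\otimes b)\sigma^{-1}=-f\otimes b\qquad(b\in L_r).
\end{equation}
In this situation $e,f,\exp(\ad e)f$ is a basis of $\sltwo$ acting locally nilpotently, so $\sltwo$ acts locally finitely by the PBW theorem. Thus $\h$ is semisimple on every integrable module, and our definition of integrability agrees with that of \cite{KLTW}.
\end{rem}

The following classical theorem is the only substantial representation theory that we quote. See \cite{FZ}, \cite{Li1}, \cite{DLM1}, and, for (i)$\Rightarrow$(ii), \cite[Theorem 3.20]{Li2}.

\begin{thm}\label{thm:affine}
Let $\ell\ge0$ be an integer. For a $\gc$-module $W$ of level $\ell$ the following are equivalent: {\rm(i)} $W$ is restricted and integrable; {\rm(ii)} $W$ is a direct sum of irreducible integrable highest weight modules; {\rm(iii)} the action of $\gc$ comes from an $L_{\gc}(\ell,0)$-module structure. For $\ell=0$ these conditions say that $\gc$ acts as zero.
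\end{thm}

Let $V=\bigoplus_{\m\in\Z^r}V^\m$ be a vertex algebra with $\vac\in V^{\mathbf 0}$ and $u_kv\in V^{\m+\n}$ for all $u\in V^\m$, $v\in V^\n$, $k\in\Z$. It is a toroidal vertex algebra in the sense of \cite{LTW} with
\begin{equation}\label{eq:tor}
Y(u;x_0,\x)=Y(u,x_0)\x^{-\m}\qquad(u\in V^\m),
\end{equation}
and we need no other examples. Its toroidal ideals are the $\Z^r$-graded ideals, since the homogeneous components of $v$ are coefficients of $Y(v;x_0,\x)\vac$. A \emph{toroidal module} is a space $W$ with a linear map $Y_W(\cdot\,;x_0,\x)$ from $V$ to $\Hom(W,W[[\x^{\pm1}]]((x_0)))$ that sends $\vac$ to the identity and satisfies
\begin{align}
&z_0^{-1}\delta\Big(\frac{x_0-y_0}{z_0}\Big)Y_W(u;x_0,\z\y)Y_W(v;y_0,\y)\notag\\
&\qquad-z_0^{-1}\delta\Big(\frac{y_0-x_0}{-z_0}\Big)Y_W(v;y_0,\y)Y_W(u;x_0,\z\y)\label{eq:jac}\\
&=y_0^{-1}\delta\Big(\frac{x_0-z_0}{y_0}\Big)Y_W(Y(u;z_0,\z)v;y_0,\y).\notag
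\end{align}

\begin{lem}\label{lem:tor}
Formula {\rm(\ref{eq:tor})}, with $Y_W$ in place of $Y$, identifies toroidal $V$-modules with modules for the vertex algebra $V$.
\end{lem}

\begin{proof}
(Compare \cite[Section 2]{KLTW}.) Put $v=\vac$ in (\ref{eq:jac}), take the residue in $x_0$, and set $z_0=0$. For $u\in V^\m$ this gives $Y_W(u;y_0,\z\y)=\z^{-\m}Y_W(u;y_0,\y)$, so $Y_W$ has the form (\ref{eq:tor}). For maps of this form and $v\in V^\n$, the identity (\ref{eq:jac}) is the ordinary Jacobi identity multiplied by $\z^{-\m}\y^{-\m-\n}$.
\end{proof}

We may therefore work with ordinary vertex algebras from now on.

A graded algebra homomorphism $\psi:\Sc\to L_r$ corresponds to a linear functional $\gamma$ on $L_r$ through
\[
\psi(\cent\otimes\bdt^\m)=\gamma(\bdt^\m)\bdt^\m .
\]
Its image $R$ has basis $\{\bdt^\m\mid\m\in\Lambda\}$, where $\Lambda$ is the monoid generated by the $\m$ with $\gamma(\bdt^\m)\ne0$. We assume that $R$ is graded simple, that is, that $\Lambda$ is a group. On any $\tau$-module killed by $\ker\psi$, the algebra $R$ acts and commutes with $\tau$. Set
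\[
V=V(\psi,0)=U(\tau)\otimes_{U((\g[t_0]\oplus\C\cent)\otimes L_r)}R,\qquad \vac=1\otimes1,
\]
where $\g[t_0]\otimes L_r$ acts on $R$ as zero and $\cent\otimes L_r$ acts through $\psi$. This module is $\Z^r$-graded by the exponent of $\bdt$. It is also graded by \emph{weight}, where $R$ has weight $0$ and $a(k,\m)$ has weight $-k$. Thus $V=R\oplus V_+$, the subscript $+$ denoting the part of positive weight.

The vacuum module of a vertex Lie algebra is a vertex algebra, and its modules are the Lie algebra modules on which the generating series are fields (see \cite{P}, \cite[Theorem 4.8]{DLM2}). Apply this to $\tau$ and divide by the ideal generated by $\ker\psi$. We find that $V$ is a vertex algebra, generated by the vectors $a(-1,\m)\vac$ and $b\in R$, with
\[
Y(a(-1,\m)\vac,x_0)=\sum_{k\in\Z}a(k,\m)x_0^{-k-1},\qquad Y(b,x_0)=b.
\]
The same formulas identify $V$-modules with weakly restricted $\tau$-modules killed by $\ker\psi$. On any $V$-module, $Y_W(v,x_0)w$ is $R$-bilinear in $v$ and $w$. With (\ref{eq:tor}), $V$ is the toroidal vertex algebra $V(\psi,0)$ of \cite{KLTW}: the underlying $\tau$-modules and the vertex operators of the generators are the same.

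\begin{de}
Let $M=\{v\in V\mid U(\tau)v\subset V_+\}$, the largest $\tau$-submodule contained in $V_+$. Set $L(\psi,0)=V/M$.
\end{de}

The submodule $M$ is homogeneous for both gradings. If $D$ is the translation operator, then $M+DM$ is again a submodule contained in $V_+$. So $M$ is $D$-stable and hence an ideal. Each monomial in $R$ is invertible and so generates $V$; therefore every proper bigraded submodule lies in $V_+$, and hence in $M$. This shows that $L(\psi,0)$ is the unique simple weight-graded quotient of the toroidal vertex algebra $V$, which is its definition in \cite{KLTW}.

\section{Integrability of $L(\psi,0)$}

In this section we prove that $L(\psi,0)$ is integrable exactly when (\ref{eq:psi}) holds. We start with the statement about $\sltwo\otimes L_r$.

\begin{prop}\label{prop:sl2}
Let $\gamma$ be a linear functional on $L_r$, and let $v$ be a nonzero vector in an $\sltwo\otimes L_r$-module. Suppose that $f$ is nilpotent on $v$ and that
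\[
(e\otimes b)v=0,\qquad(h\otimes b)v=\gamma(b)v\qquad(b\in L_r).
\]
Then $\ell=\gamma(1)$ is a nonnegative integer, and $\gamma$ is the sum of the evaluations at $\ell$ points of $(\C^\times)^r$, not necessarily distinct.
\end{prop}

\begin{proof}
By $\sltwo$-theory, $\ell$ is a nonnegative integer and $f^\ell v\ne0$. The module generated by $v$ is $W=U(f\otimes L_r)v$. Write $W_n$ for the $n$-eigenspace of $h$, so that $W_\ell=\C v$. By Remark \ref{rem:nil}, $\sigma$ is defined on $W$. It maps $W_{-\ell}$ onto $W_\ell$, and (\ref{eq:sigma}) shows that
\begin{equation}\label{eq:low}
h\otimes b\ \text{ acts on }W_{-\ell}\text{ as the scalar }-\gamma(b).
\end{equation}

Regard $L_r^{\otimes\ell}$ as the ring of Laurent polynomials in $\ell$ sets of variables $\z_1,\dots,\z_\ell$ (it is $\C$ if $\ell=0$). Define a linear map
\[
F:L_r^{\otimes\ell}\to W_{-\ell},\qquad b_1(\z_1)\cdots b_\ell(\z_\ell)\mapsto(f\otimes b_1)\cdots(f\otimes b_\ell)v .
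\]
Since $[h\otimes b,f\otimes b_i]=-2f\otimes bb_i$, for every $y\in L_r^{\otimes\ell}$ we have
\[
(h\otimes b)F(y)=\gamma(b)F(y)-2F\big((b(\z_1)+\cdots+b(\z_\ell))\,y\big).
\]
Comparing with (\ref{eq:low}), we see that $F$ vanishes on the ideal generated by the elements
\[
b(\z_1)+\cdots+b(\z_\ell)-\gamma(b)\qquad(b\in L_r).
\]
This ideal is proper because $F(1)=f^\ell v\ne0$. By the Nullstellensatz its generators have a common zero in $((\C^\times)^r)^\ell$, which is the assertion.
\end{proof}

Next suppose that $\psi$ is given by (\ref{eq:psi}), that is, $\gamma(b)=\sum_i\ell_ib(\bda_i)$. Set
\[
K=L_{\gc}(\ell_1,0)\otimes\cdots\otimes L_{\gc}(\ell_s,0).
\]
Like any tensor product of $s$ irreducible highest weight modules, $K$ is irreducible over $\gc^{\oplus s}$. For $u\in\gc$ let $u^{(i)}$ be its copy in the $i$th summand. We view $L_r$ as a vertex algebra of weight $0$ with $Y(b,x_0)=b$. Every module for $K\otimes L_r$ becomes a $\tau$-module by
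\begin{equation}\label{eq:act}
u\otimes\bdt^\m\ \longmapsto\ \bdt^\m\sum_{i=1}^s\bda_i^\m u^{(i)}.
\end{equation}

\begin{lem}\label{lem:act}
The action {\rm(\ref{eq:act})} is restricted and integrable, and $\Sc$ acts through $\psi$. A subspace stable under $\tau$ and $L_r$ is stable under $\gc^{\oplus s}$.
\end{lem}

\begin{proof}
The $s$ actions of $\gc$ commute with each other and with $L_r$. By Theorem \ref{thm:affine} they are restricted and integrable, of levels $\ell_i$. This gives the first assertion. Since the $\bda_i$ are distinct, the vectors $(\bda_1^\m,\dots,\bda_s^\m)$ span $\C^s$. So each $u^{(i)}$ is a linear combination of the operators $\bdt^{-\m}(u\otimes\bdt^\m)$, which gives the second.
\end{proof}

For an $R$-module $X$ put
\begin{equation}\label{eq:sum}
\wt X=L_r\otimes_RX=\bigoplus_{\m}\bdt^\m\otimes X,
\end{equation}
where $\m$ runs over representatives of $\Z^r/\Lambda$. We identify $X$ with the summand $1\otimes X$. By $R$-bilinearity, $\wt V$ is a vertex algebra, generated by $L_r$ and the vectors $a(-1,\m)\vac$. Likewise, if $W$ is a $V$-module then $\wt W$ is a $\wt V$-module. As a $\tau$-module it is a direct sum of copies of $W$.

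\begin{prop}\label{prop:base}
Let $\psi$ be given by {\rm(\ref{eq:psi})}. There is a surjective homomorphism $\phi:\wt V\to K\otimes L_r$ of vertex algebras, $\tau$-modules and $L_r$-modules whose kernel is $\wt M$. Thus $L_r\otimes_RL(\psi,0)\cong K\otimes L_r$.
\end{prop}

\begin{proof}
The subspace $\vac\otimes R$ of $K\otimes L_r$ is killed by $\g[t_0]\otimes L_r$, and $\Sc$ acts on it through $\psi$. So $b\mapsto\vac\otimes b$ extends to a $\tau$-module map $V\to K\otimes L_r$. This map is $R$-linear; let $\phi$ be its $L_r$-linear extension. The modes of
\[
\phi(a(-1,\m)\vac)=\sum_i\bda_i^\m\,(a\otimes t_0^{-1})^{(i)}\vac\otimes\bdt^\m
\]
on any $K\otimes L_r$-module are the operators that (\ref{eq:act}) assigns to the $a(k,\m)$. Hence $\phi$ intertwines the vertex operators of the generators, and so it is a vertex algebra homomorphism. Its image contains $\vac\otimes L_r$ and is $\gc^{\oplus s}$-stable by Lemma \ref{lem:act}, so $\phi$ is surjective.

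The map $\phi$ preserves weights and is the identity of $L_r$ in weight $0$. Hence $\ker\phi$ is a $\tau$-submodule of $\wt V_+$. Its projection to each copy of $V$ in (\ref{eq:sum}) is a submodule contained in $V_+$, so $\ker\phi\subset\wt M$. Conversely, by Lemma \ref{lem:act}, $\phi(\wt M)$ is a $\gc^{\oplus s}$-submodule contained in $K_+\otimes L_r$. Its projection to each $K\otimes\bdt^\m$ is a proper submodule of an irreducible module, so $\phi(\wt M)=0$.
\end{proof}

We can now prove the first part of the main theorem.

\begin{thm}\label{thm:int}
Let $\psi:\Sc\to L_r$ be a graded algebra homomorphism with graded simple image. The $\tau$-module $L(\psi,0)$ is integrable if and only if $\psi$ has the form {\rm(\ref{eq:psi})} for some $s\ge0$, positive integers $\ell_1,\dots,\ell_s$ and distinct $\bda_1,\dots,\bda_s\in(\C^\times)^r$.
\end{thm}

\begin{proof}
If (\ref{eq:psi}) holds, Proposition \ref{prop:base} embeds $L(\psi,0)$ in $K\otimes L_r$, which is integrable by Lemma \ref{lem:act}.

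Conversely, suppose that $L(\psi,0)$ is integrable. Let $I=\{b\in R\mid b(1,\dots,1)=0\}$, and let $v$ be the image of $\vac$ in $L(\psi,0)/IL(\psi,0)$. The weight $0$ part of this quotient is $R/I=\C$, so $v\ne0$. Moreover $(\g[t_0]\otimes L_r)v=0$, and $(\cent\otimes b)v=\gamma(b)v$ for $b\in L_r$. Thus Proposition \ref{prop:sl2} applies to $v$ and the $\sltwo$-triple
\begin{equation}\label{eq:triple}
e=f_\theta\otimes t_0,\qquad f=e_\theta\otimes t_0^{-1},\qquad h=\cent-[e_\theta,f_\theta].
\end{equation}
Collecting equal points gives (\ref{eq:psi}).
\end{proof}

\section{Modules and irreducible modules for $L(\psi,0)$}

In this section we describe the $L(\psi,0)$-modules for $\psi$ given by (\ref{eq:psi}). If $s=0$ then $L(\psi,0)=\C$, so we assume $s\ge1$. Write $\bda_i=(a_{i1},\dots,a_{ir})$ and $\ell=\ell_1+\cdots+\ell_s$.

For fixed $j$, the numbers $\gamma(t_j^k)=\sum_i\ell_ia_{ij}^k$ are the power sums of $\ell$ nonzero numbers. By Newton's identities they cannot vanish for all $k>0$, nor for all $k<0$. Hence $\Lambda\supset\nu\Z^r$ for some $\nu>0$. Since $-\m=(\nu-1)\m-\nu\m$, this also shows that $\Lambda$ is automatically a group for every $\psi$ of the form (\ref{eq:psi}).

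\begin{de}
Let $\nu_j$ be the least positive integer with $t_j^{\nu_j}\in R$. Put
\[
p_j(t_j)=\prod_\zeta(t_j^{\nu_j}-\zeta)\in R,
\]
where $\zeta$ runs over the distinct numbers among $a_{1j}^{\nu_j},\dots,a_{sj}^{\nu_j}$. Let $P$ be the ideal of $L_r$ generated by $p_1,\dots,p_r$, and let $Z\subset(\C^\times)^r$ be its zero set.
\end{de}

The set $Z$ is finite and contains all the $\bda_i$. Each $p_j$ has simple nonzero roots, so evaluation gives $L_r/P\cong\C^Z$.

\begin{thm}\label{thm:mod}
The $L(\psi,0)$-modules are exactly the restricted integrable $\tau$-modules $W$ with $(\ker\psi)W=0$ on which
\begin{equation}\label{eq:rel}
p_j(x_j/t_j)\,a(x_0,\x)=0\qquad(a\in\g,\ 1\le j\le r).
\end{equation}
\end{thm}

\begin{proof}
Modules of either kind are $V$-modules, so let $W$ be a $V$-module. Define operators on $\wt W$ by
\[
\rho(u\otimes\bdt^\m)=\bdt^{-\m}(u\otimes\bdt^\m)\qquad(u\in\gc,\ \m\in\Z^r).
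\]
Then $\rho$ is a representation of $\tau$ commuting with $L_r$, and $\rho(\cent\otimes b)=\gamma(b)$. On $\wt W$, the coefficient of $x_0^{-k-1}\x^{-\n}$ in the left side of (\ref{eq:rel}) is $\bdt^\n\rho(a\otimes t_0^k\bdt^\n p_j)$. Since also $\gamma(P)=0$, the relations (\ref{eq:rel}) hold on $W$ if and only if $\rho(\gc\otimes P)=0$.

Suppose that $W$ is an $L(\psi,0)$-module. By Proposition \ref{prop:base}, $\wt W$ is a $K\otimes L_r$-module on which $\tau$ acts by (\ref{eq:act}). So $\wt W$, and hence $W$, is restricted and integrable. Moreover $\rho(u\otimes b)=\sum_ib(\bda_i)u^{(i)}$, which vanishes for $b\in P$.

Conversely, suppose that $W$ is restricted and integrable and that $\rho(\gc\otimes P)=0$. For $\z\in Z$ choose $\epsilon_\z\in L_r$ with value $1$ at $\z$ and $0$ on the rest of $Z$. The maps $\rho_\z(u)=\rho(u\otimes\epsilon_\z)$ are commuting actions of $\gc$ on $\wt W$, and
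\[
\rho(u\otimes b)=\sum_{\z\in Z}b(\z)\rho_\z(u).
\]
The operator $\rho_\z(u)$ is a finite linear combination of the commuting operators $\bdt^{-\m}(u\otimes\bdt^\m)$, with coefficients independent of $u$. So $\rho_\z$ is restricted and integrable. Its level is $\gamma(\epsilon_\z)$, which is $\ell_i$ if $\z=\bda_i$ and $0$ at the other points of $Z$. By Theorem \ref{thm:affine}, $\rho_{\bda_i}$ is an $L_{\gc}(\ell_i,0)$-module structure and the other $\rho_\z$ vanish.

Thus $\wt W$ is a $K\otimes L_r$-module for which (\ref{eq:act}) is the given action of $\tau$. The pullback of this structure along $\phi$ agrees with the given $\wt V$-module structure on generators, hence everywhere. Therefore $M\subset\ker\phi$ acts as zero, and $W$ is an $L(\psi,0)$-module.
\end{proof}

For $1\le i\le s$ let $W_i$ be an irreducible integrable highest weight $\gc$-module of level $\ell_i$, and let $\bdc=(c_1,\dots,c_r)\in(\C^\times)^r$. Denote by $(W_1\otimes\cdots\otimes W_s)_\bdc$ the $K\otimes L_r$-module on which $\bdt^\m$ acts as $\bdc^\m$. It restricts to an $L(\psi,0)$-module, with
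\begin{equation}\label{eq:eval}
(u\otimes\bdt^\m)(w_1\otimes\cdots\otimes w_s)=\bdc^\m\sum_{i=1}^s\bda_i^\m\,w_1\otimes\cdots\otimes uw_i\otimes\cdots\otimes w_s .
\end{equation}

\begin{thm}\label{thm:irr}
Up to isomorphism, the irreducible $L(\psi,0)$-modules are exactly the modules $(W_1\otimes\cdots\otimes W_s)_\bdc$. Equivalently, these are the irreducible $\tau$-modules satisfying the conditions of Theorem \ref{thm:mod}. In particular, every irreducible $L(\psi,0)$-module structure extends to an irreducible $K\otimes L_r$-module structure.
\end{thm}

\begin{proof}
The submodules of an $L(\psi,0)$-module are its $\tau$-submodules. So the listed modules are irreducible by Lemma \ref{lem:act}, and the first two assertions are equivalent by Theorem \ref{thm:mod}.

Let $W$ be an irreducible $L(\psi,0)$-module. It has countable dimension, so $R$ acts by scalars by Dixmier's form of Schur's lemma. Since $\C^\times$ is divisible, the resulting character of $\Lambda$ extends to a character $\m\mapsto\bdc^\m$ of $\Z^r$. Then
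\[
W\cong\wt W\Big/\sum_{j=1}^r(t_j-c_j)\wt W .
\]
By Proposition \ref{prop:base}, $W$ is therefore a $K\otimes L_r$-module on which $\bdt^\m$ acts as $\bdc^\m$. It is irreducible over $\gc^{\oplus s}$, because $\tau$ acts through that algebra.

By Theorem \ref{thm:affine}, $W$ contains an irreducible integrable highest weight module $W_1$ for the first copy of $\gc$. As $W_1$ has only scalar endomorphisms, the evaluation map $W_1\otimes\Hom_{\gc}(W_1,W)\to W$ is injective, hence bijective. The second factor is an irreducible module for the remaining copies of $\gc$, restricted and integrable for each of them. Induction gives $W\cong(W_1\otimes\cdots\otimes W_s)_\bdc$.
\end{proof}

\begin{rem}
The last assertion is phrased in \cite{KLTW} with the vertex algebra $L^0(\psi,0)$ in place of $K$. By definition, $L^0(\psi,0)$ is the simple weight-graded quotient of $V/IV$, with $I$ as in the proof of Theorem \ref{thm:int}. Setting $\bdt=(1,\dots,1)$ in Proposition \ref{prop:base} identifies it with $K$.
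\end{rem}

This completes the proof of the main theorem. We finish by recovering the presentation of $L(\psi,0)$ in \cite[Proposition 6.9]{KLTW}. Of the relations $e_\theta(-1,\m)^{\ell+1}\vac=0$ imposed there, one is enough.

\begin{coro}
The ideal $M$ is generated by $e_\theta(-1,\mathbf 0)^{\ell+1}\vac$ together with the coefficients of $x_0^0\x^{-\n}$ in $p_j(x_j/t_j)a(x_0,\x)\vac$, for $a\in\g$, $\n\in\Z^r$ and $1\le j\le r$.
\end{coro}

\begin{proof}
Let $J$ be the ideal generated by these homogeneous vectors. They vanish in $L(\psi,0)$, by $\sltwo$-theory for the triple (\ref{eq:triple}) and by Theorem \ref{thm:mod}. So $J\subset M$.

The vertex operators of the generators of the second kind are the coefficients of $\x^{-\n}$ in (\ref{eq:rel}), so (\ref{eq:rel}) holds on $V/J$. The Chevalley generators of $\gc$ are nilpotent on $\vac\in V/J$, so $V/J$ is an integrable $\gc$-module. For $k\ge0$ the elements of $\g_\alpha\otimes t_0^kL_r$ kill $\vac$, and hence are locally nilpotent. Apply (\ref{eq:sigma}) to the $\sltwo$ generated by $\g_{\pm\alpha}\otimes t_0^{\pm k}$: it shows that the elements of $\g_{-\alpha}\otimes t_0^{-k}L_r$ are locally nilpotent too. Thus $V/J$ is an integrable $\tau$-module. It is restricted because its weights are nonnegative. By Theorem \ref{thm:mod}, $M$ acts as zero on $V/J$. Since $v=v_{-1}\vac$ for all $v\in V$, we conclude that $M\subset J$.
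\end{proof}

\end{document}
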